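\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title{Banach's isometric subspace problem for pairs of norms}
\author{Claude}
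\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that two norms on $\R^{n+1}$, $n\ge 3$, have isometric restrictions to
every hyperplane. Must they be proportional, unless both are Euclidean?
Banach's isometric subspace problem is the case when one norm is an arbitrary
linear image of the other. We prove that the answer is affirmative if one of the
norms is polyhedral, polynomial or Baire generic, or is smooth on a dense open
set and avoids an explicit differential-algebraic degeneracy. Nothing is assumed
about the second norm. The proof combines a first variation of the isometries
with projective duality and vanishing cycles.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following version of Banach's problem, in
which two norms are compared.

\begin{problem}\label{problem}
Let $N$ and $N'$ be norms on a real vector space $V$, $\dim V=n+1\ge 4$.
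Suppose that for every hyperplane $H\subset V$ the spaces $(H,N)$ and $(H,N')$
are isometric. Does it follow that $N$ and $N'$ are either proportional or both
Euclidean?
\end{problem}

Banach \cite{Banach} asked whether a normed space whose $n$-dimensional
subspaces are all isometric is Euclidean. His question reduces to hyperplanes
and is then contained in Problem~\ref{problem}: the hypothesis holds for
$N'=N\circ g$ with any $g\in\GL(V)$, and these norms cannot all be multiples
of~$N$. After the work of Auerbach, Mazur and Ulam \cite{AMU}, Gromov
\cite{Gro}, Bor, Hern\'andez-Lamoneda, Jim\'enez-Desantiago and Montejano
\cite{BHJM}, and Ivanov, Mamaev and Nordskova \cite{IMN}, Banach's question was
recently answered in all dimensions by Lu and Yang \cite{LY}. So for a
non-Euclidean norm the isometry type of $H$ is a non-constant function of~$H$.
Problem~\ref{problem} asks whether this function determines the norm.

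In geometric terms, the question is whether a symmetric convex body other than
an ellipsoid is determined up to a homothety by the affine types of its central
sections. It appears in this form in \cite[\S1]{IMN2}. If the norms are read as
support functions, one gets the same question for projections. When the
isometries preserve volume the answer is given by Funk's theorem, see
\cite{Gardner}. For congruent sections of polytopes see~\cite{MR}. The
difficulty with general isometries is that they retain no metric quantity.
Indeed, the answer is negative for $n=2$: if $Q$ is a small quadratic form, then
the norms
\begin{equation}\label{e:PM}
 N_\pm(x)=|x|\exp\big(\pm Q(x)/|x|^2\big)
\end{equation}
differ on each plane by a quarter turn and a dilation. This example is due to
Petty and McKinney \cite{PM}, see also Gardner and Vol\v ci\v c~\cite{GV}.

Call two norms \emph{sectionally equivalent} if they satisfy the hypothesis of
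Problem~\ref{problem}, and call $N$ \emph{rigid} if every norm sectionally
equivalent to $N$ is a multiple of~$N$. An open segment $\{x+te\}$, where $x$
and $e$ are linearly independent, is \emph{elementary} for $N$ if the derivative
of $\log N(x+te)$ on this segment is a rational function of~$t$.

\begin{theorem}\label{t:main}
Let $\dim V=n+1\ge 4$. A non-Euclidean norm $N$ on $V$ is rigid in each of the
following cases.
\begin{enumerate}
\item[(a)] $N$ is $C^\infty$ on a dense open set, and the union of its
elementary segments is meagre.
\item[(b)] $N$ is real analytic on $V\setminus\{0\}$ and the $1$-form $d\log N$
is rational.
\item[(c)] The unit ball of $N$ is a polytope.
\end{enumerate}
Moreover, the rigid norms form a dense $G_\delta$ set in the space of all norms
on~$V$.
\end{theorem}

Case (b) includes every norm some power of which is a polynomial. It also
includes the norms \eqref{e:PM}, so the bound $n\ge 3$ is sharp. There is no
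assumption on the symmetries of the sections or on how the isometries depend
on~$H$. The theorem extends to subspaces of any dimension $k\ge 3$
(Remark~\ref{r:k}), and all $\ell_p$-norms with $p\ne2$ are rigid
(Remark~\ref{r:lp}).

Case (b) is related to the variation of hyperplane sections in algebraic
geometry. Varieties whose sections are all equivalent were studied by Beauville
\cite{Bea} and L'vovsky \cite{Lv}, and the use of vanishing cycles for such
questions comes from this circle of ideas. For the recovery of a smooth
hypersurface from a family of its sections see~\cite{Hu}. The complex
hypersurfaces that occur for us may have arbitrary singularities, and the
absence of real points takes the place of smoothness.

\subsection*{What remains open}
We do not solve Problem~\ref{problem} for all norms, and in particular we do not
obtain a new proof of the theorem of Lu and Yang. Two kinds of norms are not
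covered by (a)--(c): non-polyhedral norms with many elementary segments that are
not of type~(b), and norms that are not smooth on a dense open set. Of the
second kind we cover the generic ones.

\subsection*{Structure of the proof and organization of the paper}
An isometry $A\colon (H,N)\to(H,N')$ is an operator on~$H$. The number $|\det A|$
is a mean value of $(N/N')^n$ over~$H$, and the modulus of a real eigenvalue is
the value of $N/N'$ at the eigenvector. We look for hyperplanes where $|\det A|$
is the $n$th power of such a modulus. If there are enough of them, a maximum
principle shows that $N/N'$ is constant.

To find these hyperplanes we differentiate $A$ with respect to~$H$, following
\cite{IMN}. This yields quadratic vector fields tangent to the unit sphere
of~$N$. The required hyperplanes are the tangent hyperplanes to the level sets
of a further first integral of these fields. A suitable integral exists unless
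$N$ has many elementary segments. In case (b) it may not exist, and we then let
$H$ approach a complex hyperplane tangent to the polar set of $d\log N$.

Section~\ref{sec:plan} states five propositions and derives
Theorem~\ref{t:main} from them. They are proved in
Sections~\ref{sec:variation}--\ref{sec:complex}.

\section{Preliminaries and the plan of the proof}\label{sec:plan}

\subsection{Notation and preliminaries}
Hyperplanes pass through the origin, and ``smooth'' means $C^\infty$. We fix
sectionally equivalent norms $N,N'$ on $V$ and put
$$
 \rho=N/N',\qquad \I_H=\{A\in\GL(H): N'(Ax)=N(x)\text{ for all }x\in H\}.
$$
Every $A\in\I_H$ maps one unit ball onto the other. Computing their volumes in
polar coordinates for an auxiliary Euclidean structure, we get
\begin{equation}\label{e:phi}
 |\det A|=\varphi(H):=\int_{S(H)}\rho^nN^{-n}\Big/\int_{S(H)}N^{-n},
\end{equation}
where $S(H)$ is the Euclidean unit sphere of~$H$. Call $x\in V\setminus\{0\}$
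\emph{balanced} if $\varphi(H)=\rho(x)^n$ for some hyperplane~$H$.

\begin{lemma}\label{l:max}
If balanced points are dense then $\rho$ is constant.
\end{lemma}

\begin{proof}
By compactness all points are balanced. Applying \eqref{e:phi} at a maximum
point of $\rho$ gives a hyperplane on which $\rho$ is identically $\max\rho$.
Likewise $\rho=\min\rho$ on some hyperplane. The two hyperplanes have a common
nonzero vector.
\end{proof}

We also need a classical fact about separately rational functions.

\begin{lemma}\label{l:sep}
Let $a$ be a continuous function on a box that is rational of degree at most $m$
in each variable separately. Then $a$ is rational on a smaller box.
\end{lemma}

\begin{proof}
Write the variables as $(z,t)$ and fix distinct $t_0,\dots,t_{2m}$. By induction
on the dimension, the functions $a(z,t_j)$ are rational on a smaller box. The
$2m+1$ linear equations $p(t_j)=a(z,t_j)q(t_j)$ for polynomials $p,q$ of degree
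at most $m$ have a nonzero solution that depends rationally on~$z$. Counting
zeroes shows that $a=p/q$.
\end{proof}

\subsection{Steps of the proof}
Given $H$ and $\nu\notin H$, the nearby hyperplanes are
$H_\la=\{x+\la(x)\nu:x\in H\}$, $\la\in H^*$. We identify $H_\la$ with $H$ by
projecting along~$\nu$. Then $\I_{H_\la}$ becomes a subset $\I_\la$ of $\GL(H)$.

\begin{defn}
An isometry $A\in\I_H$ is \emph{movable} if there are a vector $\nu\notin H$, a
linear map $\la\mapsto R_\la$ from $H^*$ to $\Hom(H,H)$, and isometries
$$
 A_\la=A(I+R_\la)+o(|\la|)\in\I_\la
$$
defined for $\la$ in a set of Lebesgue density $1$ at~$0$. We call $(\nu,R)$ a
\emph{derivative} of~$A$.
\end{defn}

The first step is a two-norm counterpart of \cite[Proposition 2.4]{IMN}.

\begin{prop}\label{p:movable}
For almost every $H$, movable isometries are dense in $\I_H$.
\end{prop}

Let $A$ be movable, and let $F,F'$ be functions on $V\setminus\{0\}$ such that
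$F'\circ A=F$ on $H$ and $F'\circ A_\la=F$ on~$H_\la$. Suppose that $F$ is
differentiable at $x\in H$ and $F'$ is differentiable at~$Ax$. The terms of
first order in $\la$ give
$$
 \la(x)\,\pd_\nu F(x)=\la(Ax)\,\pd_\nu F'(Ax)+d_xF(R_\la x),\qquad\la\in H^*.
$$
In particular,
\begin{equation}\label{e:star}
 d_xF\big(\la(x)\nu-R_\la x\big)=0\qquad\text{whenever }\la(Ax)=0 .
\end{equation}
The vectors in \eqref{e:star} are the values at $x$ of the quadratic maps
$H\to V$ given by
\begin{equation}\label{e:W}
 W(x)=\la_x(x)\nu-R_{\la_x}x,\qquad
 \la_x=\kappa'(Ax)\kappa-\kappa(Ax)\kappa',\quad\kappa,\kappa'\in H^*.
\end{equation}
For almost every $H$ both norms are differentiable at almost every point of~$H$.
For such $H$ we therefore have
\begin{equation}\label{e:NW}
 d_xN(W(x))=0\qquad\text{for almost all }x\in H .
\end{equation}

\begin{defn}\label{d:test}
Let $F$ be a smooth $0$-homogeneous function defined near $x_0\ne0$. It is
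\emph{non-degenerate} at $x_0$ if $H_0=\ker d_{x_0}F$ is a hyperplane and the
Hessian of $F|_{H_0}$ at $x_0$ is a non-degenerate form on $H_0/\R x_0$. It is a
\emph{test function} at $x_0$ if, in addition, there is a neighborhood $U$ of
$x_0$ such that \eqref{e:star} holds on $U\cap H$ for almost every $H$ near
$H_0$, every movable $A\in\I_H$ and every derivative of~$A$.
\end{defn}

If $F$ is non-degenerate at $x_0$ then, by the implicit function theorem, $F|_H$
has a unique critical line near $\R x_0$ for each $H$ near~$H_0$, and this line
depends smoothly on~$H$. Hence $x\mapsto\ker d_xF$ is a local diffeomorphism of
projective spaces.

\begin{prop}\label{p:balanced}
If there is a test function at $x_0$ then $x_0$ is balanced.
\end{prop}

\begin{prop}\label{p:test}
If $N$ satisfies \textup{(a)} then test functions exist at a dense set of points.
\end{prop}

The last two propositions concern the complexification $V_\C$, with $n\ge3$ as
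always. Here ``generic'' refers to the Zariski topology, and zeroes and poles
are taken in $\PP(V_\C)$.

\begin{prop}\label{p:forms}
Let $P,P'$ be complex forms of degree $d\ge3$ without real zeroes, and let $P$
be square-free. If $P|_H$ and $P'|_H$ are linearly equivalent for a generic
complex hyperplane $H$, then $P'$ is a multiple of~$P$.
\end{prop}

\begin{prop}\label{p:rational}
Let $g,g'$ be real $0$-homogeneous rational functions whose reduced denominators
have no real zeroes. Suppose that for a generic complex hyperplane $H$ there are
$A\in\GL(H)$ and $c\in\C$ with $g'\circ A=g+c$ on~$H$. Then $g'-g$ is constant.
\end{prop}

The hyperplanes for which such an $A$ exists form a constructible set. So in
both propositions it suffices to check the hypothesis on a set of real
hyperplanes of positive measure.

\subsection{Proof of Theorem \ref{t:main} assuming the propositions}
Case (a) follows from Propositions \ref{p:test} and \ref{p:balanced} and
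Lemma~\ref{l:max}.

\smallskip
{\bf Case (b).}
Since $n\ge3$, every affine plane lies in a hyperplane, so $N'$ is analytic on
it away from~$0$. By a theorem of Bochnak and Siciak \cite{BS}, a function on an
open set that is analytic on every affine plane is analytic. Thus $N'$ is
analytic on $V\setminus\{0\}$. A vector $e$ and an affine line also lie in a
common hyperplane, so $\pd_e\log N'$ is rational of bounded degree on every line
missing~$0$. By Lemma~\ref{l:sep}, $N'$ satisfies (b) as well.

As for any closed rational $1$-form, there is a decomposition
\begin{equation}\label{e:decomp}
 d\log N=\sum_j a_j\,\frac{dP_j}{P_j}+dg ,
\end{equation}
where $a_j\in\C\setminus\{0\}$, the $P_j$ are pairwise non-proportional
irreducible complex polynomials, and $g$ is rational. The numbers $a_j$ are the
residues, so the decomposition is unique up to the obvious changes. It follows
that the $P_j$ are homogeneous and that $g$ is $0$-homogeneous and can be taken
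real. As $N$ is analytic, the $P_j$ and the denominator of $g$ have no real
zeroes. In particular $\deg P_j\ge2$. We use primes for the decomposition of
$d\log N'$.

Uniqueness of the decomposition on $H$ shows that $g'\circ A-g$ is constant for
every $H$ and every $A\in\I_H$. By Proposition~\ref{p:rational} we may take
$g'=g$. Comparing maxima on $H$, we see that $g\circ A=g$. Hence $g$
satisfies~\eqref{e:star}.

Suppose that $g$ is not constant, and let $Z$ be a component of its polar set.
By Lemma~\ref{l:dual} below, the second fundamental form of $Z$ is generically
non-degenerate. Near a generic point of $Z$ we have $g=s^{-m}$, where $s$ is a
local coordinate, so the same holds for the nearby level sets of~$g$.
Non-degeneracy is a Zariski open condition, and so it holds at generic real
points. Thus $g$ is a test function at a dense set of points, and $\rho$ is
constant.

Now let $g$ be constant. By Bertini's theorem, the restrictions of the $P_j$ to
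a generic $H$ are irreducible and pairwise non-proportional, and likewise for
the~$P_j'$. After renumbering, $a_j'=a_j$ and, for a set of $H$ of positive
measure, there is $A\in\I_H$ with $P_j'\circ A$ proportional to $P_j|_H$ for
all~$j$. We claim that $P_j'$ is a multiple of $P_j$ for every~$j$. This gives
$d\log N'=d\log N$, as required.

If $\deg P_j\ge3$, the claim is Proposition~\ref{p:forms}. Let $P_1$, say, be
quadratic. Since $N$ is not Euclidean there is another factor~$P_2$, and
Proposition~\ref{p:forms} applies to $P_1P_2$. It remains to exclude that $P_1'$
and $P_2'$ are multiples of $P_2$ and~$P_1$, respectively. In that case both
forms are quadratic, and they are non-degenerate by Lemma~\ref{l:dual}. For
generic complex $H$, let $\mu_1,\dots,\mu_n$ be the eigenvalues of $P_1|_H$
relative to $P_2|_H$, in increasing order of modulus. They are permuted by a map
of the form $\mu\mapsto\mathrm{const}/\mu$, so
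$|\mu_1/\mu_2|=|\mu_{n-1}/\mu_n|$. Let $H$ tend to a hyperplane tangent to
$\{P_1=0\}$ and not to $\{P_2=0\}$. Then $\mu_1\to0$ and the other eigenvalues
have finite nonzero limits. This is a contradiction since $n\ge3$.

\smallskip
{\bf Case (c).}
Suppose that $\rho$ is not constant. All hyperplanes on which $\rho$ is constant
carry the same value of~$\rho$. So there is a small open ball such that $\rho$
is non-constant on every hyperplane that meets it. Let $\mathcal U$ be the set
of these hyperplanes, with the finitely many that contain an $(n-1)$-dimensional
face of the polytope removed. It is open and connected.

For $H\in\mathcal U$, let $\Phi(H)\subset V^*$ be the set of values of $dN$ on
the open facets met by~$H$. These functionals span $H^*$ after restriction. So
their common kernel is either zero or a line not contained in~$H$. For almost
every $H\in\mathcal U$ there is a movable $A$, and it is not a scalar operator
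because $\rho|_H$ is not constant. Hence one of the maps $W$ in \eqref{e:W} is
nonzero. By \eqref{e:NW}, for $f\in\Phi(H)$ the polynomial $f\circ W$ vanishes
on an open subset of~$H$, and hence everywhere. So the common kernel is a line.

Only finitely many lines $L$ can occur in this way. The sets
$\{H\in\mathcal U:\Phi(H)\text{ annihilates }L\}$ are disjoint and closed
in~$\mathcal U$, and their union is dense. By connectedness one of them is all
of~$\mathcal U$. But some $H\in\mathcal U$ contains~$L$, a contradiction.

\smallskip
{\bf Generic norms.}
For $j\ge1$, the set of norms $N$ admitting a sectionally equivalent $N'$ with
$\min\rho=1$ and $1+1/j\le\max\rho\le j$ is closed, by compactness. The rigid
norms form the complement of the union of these sets, and they are dense by~(c).
\qed

\begin{remark}\label{r:k}
Let $N$ be as in (a), (b) or (c), and suppose only that $N$ and $N'$ are
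isometric on each $k$-dimensional subspace, for some $3\le k\le n$. For a dense
set of $(k+1)$-dimensional subspaces $Y$, the norm $N|_Y$ is non-Euclidean and
of the same type as~$N$ (in case (a), by the Kuratowski--Ulam theorem). So
$\rho$ is constant on these $Y$, and hence on~$V$.
\end{remark}

\begin{remark}\label{r:lp}
The $\ell_p$-norm falls under (c) for $p=1,\infty$ and under (b) for even
$p\ge4$. For non-integer $p$ it has no elementary segments, because $1$ and the
functions $|t-t_i|^p$ with distinct $t_i$ are linearly independent over $\R(t)$
on any interval. For odd $p$ and almost every $H$, \eqref{e:NW} gives a
polynomial identity $\sum\pm x_i^{p-1}W_i(x)=0$ for each orthant met by~$H$.
Comparing adjacent orthants gives $W=0$, so $A$ is a scalar operator. Thus the
$\ell_p$-norm is rigid for all $p\ne2$.
\end{remark}

\section{Proofs of Propositions \ref{p:movable} and \ref{p:balanced}}
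\label{sec:variation}

\subsection{Proof of Proposition \ref{p:movable}}
We work in one chart $\la\mapsto H_\la$. The sets $\I_\la$ are nonempty and
compact, and their graph is closed. By Castaing's theorem
\cite[Chapter III]{CV} there is a sequence of measurable selections whose values
are dense in every~$\I_\la$. So it suffices to show that a measurable selection
$A(\la)$ is movable almost everywhere.

Let $\mathfrak g(\la)$ be the Lie algebra of the isometry group of $(H_\la,N)$.
It also has a closed graph and so is measurable. By the theorems of Lusin and
Lebesgue, almost every point is a density point of a set $S$ on which
$\dim\mathfrak g(\la)$ is constant and $A(\la)$ and $\mathfrak g(\la)$ are
continuous. Center the chart at such a point $H$, chosen so that $N$ and $N'$
are differentiable at almost every point of~$H$. Put $A=A(0)$, and let
$\mathfrak m$ be a complement to $\mathfrak g(0)$ in $\Hom(H,H)$.

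By the inverse function theorem, for small $\la\in S$ the equation
$$
 A(\la)\,e^{Y}=A\,(I+Z),\qquad Y\in\mathfrak g(\la),\quad Z\in\mathfrak m,
$$
has a solution $(Y_\la,Z_\la)$ that tends to $0$ with~$\la$. Then
$A_\la=A(I+Z_\la)$ belongs to~$\I_\la$, that is,
$$
 N'\big(A_\la x+\la(A_\la x)\nu\big)=N\big(x+\la(x)\nu\big).
$$
For almost every $x\in H$ we may expand both sides and obtain
\begin{equation}\label{e:Z}
 d_xN(Z_\la x)=\la(x)\,\pd_\nu N(x)-\la(Ax)\,\pd_\nu N'(Ax)+o(|\la|+|Z_\la|).
\end{equation}
If $d_xN(Zx)=0$ for almost all $x\in H$, then the Lipschitz function $N|_H$ is
invariant under $e^{tZ}$, so $Z\in\mathfrak g(0)$. Hence finitely many of the
functionals $Z\mapsto d_xN(Zx)$, with $x$ as in \eqref{e:Z}, form a basis
of~$\mathfrak m^*$. For these $x$, \eqref{e:Z} says that
$Z_\la=R_\la+o(|\la|+|Z_\la|)$, where $R_\la$ is linear in~$\la$. Therefore
$Z_\la=R_\la+o(|\la|)$.
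\qed

\subsection{Proof of Proposition \ref{p:balanced}}
Let $F$ be a test function at~$x_0$. For $H$ near $H_0$, let $x(H)$ be a
critical point of $F|_H$ that depends smoothly on~$H$, with $x(H_0)=x_0$. At
$x=x(H)$, condition \eqref{e:star} says that $\la(Ax)=0$ implies $\la(x)=0$. So
$x$ is an eigenvector of~$A$. By Proposition~\ref{p:movable},
\begin{equation}\label{e:eigen}
 \text{for almost every $H$ near $H_0$, $x(H)$ is an eigenvector of every }
 A\in\I_H .
\end{equation}

Fix such an $H$, for which \eqref{e:star} also holds, and a movable $A\in\I_H$.
Let $x=x(H)$ and $Ax=\mu x$. Then $|\mu|=\rho(x)$. Multiplying $F$ by a
constant, we assume that $\pd_\nu F(x)=1$. Put $T=H/\R x$, let $M\colon T\to T$
be induced by $A/\mu$, and let $B\colon T\to T^*$ be the Hessian of $F|_H$
at~$x$. We will show that $M$ preserves~$B$.

By \eqref{e:star} there is a smooth function $v$ such that
$$
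 d_yF(R_\la y)=\la(y)\,\pd_\nu F(y)-\la(Ay)\,v(y)
$$
for all $\la\in H^*$ and all $y\in H$ near~$x$. Setting $y=x$ gives
$v(x)=1/\mu$. Now take $\la\in T^*$, that is, $\la(x)=0$, and differentiate in
$y$ at~$x$. The result is
\begin{equation}\label{e:Rx}
 B(R_\la x)=\la-M^*\la .
\end{equation}

Next, let $x_\la\in H$ correspond to $x(H_\la)$, and write
$x_\la=x+\dot x_\la+o(|\la|)$ with $\dot x_\la$ linear in~$\la$. The point
$x_\la$ is critical for $y\mapsto F(y+\la(y)\nu)$. Linearizing this condition
gives
\begin{equation}\label{e:xdot}
 B(\dot x_\la)=-\la,\qquad\la\in T^* .
\end{equation}
By \eqref{e:eigen}, $A_\la x_\la\wedge x_\la=0$ for $\la$ in a set of density
$1$ at~$0$. So the linear part of this expression vanishes for all~$\la$, which
means that $M(R_\la x+\dot x_\la)=\dot x_\la$ in~$T$. Substituting \eqref{e:Rx}
and \eqref{e:xdot}, we get
$$
 MB^{-1}M^*=B^{-1}.
$$
Hence $|\det M|=1$, and $\varphi(H)=|\det A|=|\mu|^n=\rho(x(H))^n$. This holds
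for almost every $H$ near $H_0$, and by continuity for~$H_0$.
\qed

\section{Proof of Proposition \ref{p:test}}\label{sec:fields}

Let $U$ be a small open cone on which $N$ is smooth. We have to find a test
function at some point of~$U$, so we are free to shrink~$U$. Consider the
functions $f_i=\pd_iN$, $1\le i\le n+1$. The dimension of their span over the
field of rational functions can only decrease when $U$ shrinks. So we may assume
that $f_1,\dots,f_r$ are independent over this field on every open subset
of~$U$, and that
$$
 f_j=\sum_{i\le r}c_{ji}f_i,\qquad j>r,
$$
where the $c_{ji}$ are rational and regular on~$U$. They are $0$-homogeneous by
uniqueness. Let $\D$ be the distribution on $U$ spanned by the fields
$W_j=\pd_j-\sum_ic_{ji}\pd_i$, $j>r$. It may be zero. A rational vector field
annihilates $N$ on $U$ if and only if it is tangent to~$\D$. In particular $\D$
is involutive.

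The next lemma says that a typical hyperplane carries no further relations.

\begin{lemma}\label{l:relations}
For every $m$ the following set is nowhere dense: the set of hyperplanes $H$
meeting $U$ such that $f_1,\dots,f_r$ satisfy on $U\cap H$ a nontrivial linear
relation whose coefficients are polynomials of degree at most~$m$.
\end{lemma}

\begin{proof}
Let $\mathcal B(s,m)$ be the analogous set for $f_1,\dots,f_s$. It is closed in
the set of hyperplanes meeting~$U$. Suppose that the lemma fails, and let
$s\le r$ be the least number such that some $\mathcal B(s,m)$ has an interior
point. Choose an interior point $H$ where the space of relations has the least
dimension. Near $H$ this space has constant dimension and is cut out by
evaluation at finitely many points $x+\la(x)\nu$. So there is a smooth family of
nontrivial relations
$$
 \sum_{i\le s}p_i(\la,x)\,f_i(x+\la(x)\nu)=0,
$$
where the $p_i$ are polynomials in $x\in H$. By the choice of $s$ and Baire's
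theorem, for a dense set of $\la$ there is no polynomial relation among
$f_1,\dots,f_{s-1}$ on $U\cap H_\la$. In particular $p_s\ne0$.

For $\kappa,\kappa'\in H^*$ put
$\delta=\kappa'(x)\pd_\kappa-\kappa(x)\pd_{\kappa'}$, where the derivatives act
on~$\la$. This operator annihilates $x+\la(x)\nu$, so
$\sum(\delta p_i)f_i=0$. Eliminating $f_s$, we find that
$p_s\,\delta p_i=p_i\,\delta p_s$ for a dense set of $\la$, and hence for
all~$\la$. Thus $a_i=p_i/p_s$ has zero derivative in every direction $\kappa$
with $\kappa(x)=0$. So, near a pair $(\la,x)$ where $p_s\ne0$ and
$x+\la(x)\nu\in U$, it depends only on the point $x+\la(x)\nu$.

We now regard $a_i$ as a function on a small open subset of~$U$. It is rational
of bounded degree along every hyperplane close to~$H_\la$, and hence along all
lines parallel to the vectors of a suitable basis of~$V$. By Lemma~\ref{l:sep}
the $a_i$ are rational on a smaller open set. The relation $\sum a_if_i=0$, in
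which $a_s=1$, contradicts the independence of $f_1,\dots,f_r$.
\end{proof}

Let $W\colon H\to V$ be a quadratic map with $dN(W)=0$ on $U\cap H$. Subtract a
combination of the $W_j$ to cancel the components of $W$ with indices $j>r$, and
clear the denominators. What remains is a relation of bounded degree among
$f_1,\dots,f_r$. By Lemma~\ref{l:relations} there is a dense open set
$\mathcal G$ of hyperplanes on which every such $W$ takes values in~$\D$.

Call a smooth $0$-homogeneous function on an open subcone of $U$ an
\emph{integral} if it is annihilated by~$\D$. By \eqref{e:NW}, integrals satisfy
\eqref{e:star} for almost every $H\in\mathcal G$. Suppose that an integral $F$
is non-degenerate at some point. Then $x\mapsto\ker d_xF$ is open near this
point, so $\ker d_xF\in\mathcal G$ for some nearby~$x$, and $F$ is a test
function at~$x$. Thus the following lemma completes the proof of
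Proposition~\ref{p:test}.

\begin{lemma}
If no integral is non-degenerate at any point, then elementary segments cover a
nonempty open set.
\end{lemma}

\begin{proof}
Since $d_xN(x)\ne0$, we have $x\notin\D_x$. The distribution
$\D_x^+=\D_x+\R x$ is involutive because the $W_j$ are homogeneous. After
shrinking $U$, it is the common kernel of $dF_1,\dots,dF_{r-1}$ for some
integrals~$F_j$. We may also assume that there is a rational $1$-form $\alpha$,
regular on $U$, with $\alpha|_\D=0$ and $\alpha_x(x)=1$. It agrees with
$d\log N$ on~$\D^+$. Therefore every non-radial segment tangent to $\D^+$ is
elementary. This proves the lemma if $r=1$.

Let $r\ge2$. For an integral $F$ with $d_xF\ne0$, let $B_x$ be the Hessian of
$F$ restricted to $\ker d_xF$. Up to a factor it is the second fundamental form
of the level set. Choose $F$ and $x$ so that $B_x$ has the largest possible
rank. Then the rank is constant near~$x$. For $y$ near $x$, replacing $F$ by
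$F+(F_j-F_j(y))^2$ adds $2(d_yF_j)^2$ to~$B_y$. This would increase the rank
unless $d_yF_j$ vanishes on $\ker B_y$. Hence $\ker B_y\subset\D_y^+$.

When the second fundamental form of a hypersurface has constant rank, its kernel
is tangent to a foliation by open pieces of affine subspaces~\cite{CL}. By
assumption $\ker B_y$ is larger than~$\R y$. So every $y$ near $x$ lies on a
non-radial segment tangent to~$\D^+$.
\end{proof}

\section{Hypersurfaces without real points}\label{sec:complex}

Here we prove Propositions \ref{p:forms} and~\ref{p:rational}. Hyperplanes are
now complex. For an irreducible hypersurface $Z\subset\PP(V_\C)$, let $Z^*$ be
its dual variety. We use two standard facts, see \cite{Tev}. First, $Z^*$ is a
hypersurface if and only if the second fundamental form of $Z$ is non-degenerate
at some smooth point. Second (biduality), in this case the tangent hyperplane to
$Z^*$ at a generic $H$ is the point where $H$ touches~$Z$.

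\subsection{Three lemmas}

\begin{lemma}\label{l:dual}
If $Z$ has no real points then $Z^*$ is a hypersurface.
\end{lemma}

\begin{proof}
Let $Q=\sum x_i^2$ and $\psi=\log(|Q(x)|/|x|^2)$. Then $\psi\le0$, with equality
exactly at the real points. We may assume that $Z\ne\{Q=0\}$. Then the maximum
of $\psi$ on $Z$ equals $\log s$ with $0<s<1$. After a real orthogonal change of
coordinates it is attained at $p=(a,ib,0,\dots,0)$, where $a>b>0$, $a^2+b^2=1$
and $a^2-b^2=s$. We work in the affine chart where the first coordinate
equals~$a$. For $v$ in $T=\{(0,0,*,\dots,*)\}$,
\begin{equation}\label{e:psi}
 \psi(p+v)=\log s+\operatorname{Re}Q(v)/s-|v|^2+O(|v|^4).
\end{equation}
Also $d_p\psi\ne0$, so the kernel of the complex differential $\pd\psi$ at $p$
is~$T$.

The point $p$ may be singular on $Z$, so we perturb~$\psi$. Fix
$0<\ep<1/s-1$. For a small complex linear function $\ell$ on the chart, the
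function $\psi_\ell=\psi-\ep|x-p|^2+\operatorname{Re}\ell$ has a local maximum
on $Z$ at a point $p_\ell$ that tends to $p$ as $\ell\to0$. The tangent cone of
$Z$ at $p_\ell$ is a complex cone on which $d\psi_\ell\le0$. So it coincides
with the hyperplane $\ker\pd\psi_\ell$. At a given point of $Z$, this condition
confines $\ell$ to a complex affine line. Hence the $\ell$ for which it holds at
a singular point form a semialgebraic set of real dimension at most
$2(n-2)+2<2n$. We can therefore let $\ell\to0$ in such a way that $p_\ell$ is a
smooth point of~$Z$.

Write the quadratic Taylor term of $\psi_\ell$ on $T_{p_\ell}Z$ as
$\operatorname{Re}q(v)-h(v)$, with $q$ complex quadratic and $h$ Hermitian. The
quadratic term of $\psi_\ell|_Z$ is then $\operatorname{Re}(q+B)(v)-h(v)$, where
$B$ is a multiple of the second fundamental form. It is non-positive, so
$|q+B|\le h$. If $B$ has a unit null vector $e$, polarization gives
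$2|q(e,v)|\le h(e)+h(v)$ for all~$v$. Pass to the limit along a subsequence and
put $v=\bar e$. By \eqref{e:psi} we get $1/s\le1+\ep$, which is false.
\end{proof}

\begin{lemma}\label{l:mult}
A complex form $P'$ of degree $d$ without real zeroes has multiplicity at most
$d/2$ at every point.
\end{lemma}

\begin{proof}
Restrict $P'$ to the line through a zero $e$ and its conjugate. The real points
divide this line into two discs. The winding number of $P'$ along the
corresponding great circle in $V$ is the difference between the numbers of
zeroes in the two discs. It vanishes because $S^n$ is simply connected. So each
disc contains $d/2$ zeroes.
\end{proof}

The third lemma is a special case of Thom's condition for a polynomial.

\begin{lemma}\label{l:transversal}
Let $Z^*$ be a hypersurface, let $P'$ be a form that does not vanish identically
on~$Z$, and let $H_0\in Z^*$ be generic. Fix $\nu\notin H_0$. Then
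\begin{enumerate}
\item $|\pd_\nu P'|\le\mathrm{const}\cdot|d(P'|_H)|$ on $H$, uniformly for all
$H$ near $H_0$;
\item $P'|_{H_0}$ has the same multiplicity as $P'$ at each point of~$\PP(H_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the closed set of limits of the hyperplanes $\ker d_yP'$ as $y$ tends
to a zero of~$P'$. We claim that $Z^*\not\subset Y$. Otherwise, on the
normalized closure of the graph of $y\mapsto\ker d_yP'$, some component of the
divisor $\{P'=0\}$ projects onto~$Z^*$. Near a generic point of this component
choose nonvanishing holomorphic lifts $y\in V_\C$ and $\xi\in V_\C^*$, and a
coordinate $s$ with $P'(y)=s^m$. Write $d_yP'=b\,\xi$. Then
$$
 b\,\xi(dy)=ms^{m-1}ds,\qquad b\,\xi(y)=(\deg P')\,s^m .
$$
The first identity shows that $s^{m-1}/b$ is holomorphic. So $\xi(dy)$ and
$\xi(y)$ restrict to zero on $\{s=0\}$, and therefore so does $(d\xi)(y)$. By
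biduality $y$ is a generic point of~$Z$. This contradicts $P'|_Z\ne0$ and proves
the claim. As $Y$ is algebraic, we may assume that $H_0\notin Y$.

If (1) fails then $\ker d_yP'\to H_0$ along a sequence of unit vectors
$y\to y_\infty\in H_0$. Euler's identity gives $P'(y_\infty)=0$, so $H_0\in Y$.

If (2) fails at a point $e$, then the lowest homogeneous term $L$ of
$v\mapsto P'(e+v)$ vanishes on~$H_0$. Whenever $d_vL\ne0$, the hyperplane
$\ker d_vL$ is the limit of $\ker d_{e+\ep v}P'$ as $\ep\to0$, and so it lies
in~$Y$. It tends to $H_0$ as $v$ tends to a generic point of~$H_0$. Again
$H_0\in Y$.
\end{proof}

\subsection{Proof of Proposition \ref{p:forms}}
It suffices to show that $P'$ vanishes on every component $Z$ of $\{P=0\}$.
Suppose that it does not vanish on~$Z$. By Lemma~\ref{l:dual}, $Z^*$ is a
hypersurface. Let $H_0\in Z^*$ be generic. We will find a point where
$P'|_{H_0}$ has multiplicity greater than~$d/2$, which contradicts
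Lemmas \ref{l:mult} and~\ref{l:transversal}(2).

\smallskip
\textit{Step 1: a rescaled limit.}
Choose complex coordinates $(x_0,x',x_n)$ so that $H_0=\{x_n=0\}$ touches $Z$ at
$(1,0,0)$ and
$$
 P(1,x',x_n)=x_n-q(x')+O\big(|x'|^3+|x'||x_n|+|x_n|^2\big),\qquad
 q(x')=\sum_{i=1}^{n-1}x_i^2 .
$$
Take the coordinate $x_0$ generic, so that the hypothesis applies to
$H_t=\{x_n=t^2x_0\}$ for all but finitely many~$t$. For $\eta=(\eta_0,\eta')$
and $y=(y_0,y')$ in $\C^n$ put
$$
 F_t(\eta)=t^{-2}P(\eta_0,t\eta',t^2\eta_0),\qquad
 G_t(y)=P'(y_0,y',t^2y_0).
$$
Both are polynomial in~$t$. We have $G_0=P'|_{H_0}$ and
$$
 F_0=\ell^{\,d-2}Q,\qquad\text{where }\ell=\eta_0,\quad Q=\eta_0^2-q(\eta').
$$
The field of convergent Puiseux series in $t$ is algebraically closed. Hence
there is an invertible matrix $C_t$ over this field with $G_t\circ C_t=F_t$. We
consider it for real $t\in(0,t_0]$, with $t_0$ small. Write it in Smith form,
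$$
 C_t=K_t\diag(t^{w_1},\dots,t^{w_n})\,K_t' ,
$$
where the $w_i$ are rational and $K_t,K'_t$ have invertible limits at~$0$. Use
$K_t'\eta$ and $K_t^{-1}y$ as new coordinates, and give the $i$th coordinate the
weight~$w_i$. If $c_\alpha(t)$ are the coefficients of $F_t$, then those of
$G_t$ are $t^{-w\cdot\alpha}c_\alpha(t)$. Both are bounded, and therefore
\begin{equation}\label{e:weights}
\begin{gathered}
 \text{the monomials of $F_0$ have weight $\le0$, those of $G_0$ have weight $\ge0$,}\\
 \text{and the parts of weight $0$ of $F_0$ and $G_0$ coincide.}
\end{gathered}
\end{equation}
Let $\deg_w$ denote the largest weight of a monomial in a polynomial.

\smallskip
\textit{Step 2: $\deg_w\ell\ge0$.}
Consider the points $(1,r\theta)$, where $\theta$ runs over the real sphere
$S^{n-2}$ and $r$ runs over the circle $|r-1|=1$, starting and ending at~$0$.
They form an $(n-1)$-sphere mapped into $\{F_0\ne0\}$. Since $n\ge3$, the sphere
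is simply connected, so $F_t$ has a continuous $d$th root on it for small~$t$.
Dividing by this root gives cycles $\ga_t\subset\{F_t=1\}$ that depend smoothly
on $t\in[0,t_0]$.

Let $\Omega$ be the contraction of the standard volume form of $\C^n$ with the
Euler field. For $k\ge0$ and $\sigma=(n+k)/d\notin\mathbb Z$ we have, up to
nonzero factors,
$$
 \int_{\ga_0}\ell^{\,k}\,\Omega
 =\oint r^{n-2}(1-r^2)^{-\sigma}dr
 =(1-e^{-2\pi i\sigma})\,
 \frac{\Gamma(\frac{n-1}2)\,\Gamma(1-\sigma)}{\Gamma(\frac{n+1}2-\sigma)} .
$$
The second equality is Euler's beta integral if $\operatorname{Re}\sigma<1$, and
it extends by analytic continuation in~$\sigma$. The result is nonzero if
$2\sigma\notin\mathbb Z$. As $d\ge3$, this is the case for infinitely many~$k$.

Now consider the cycles $C_t\ga_t\subset\{G_t=1\}$, $0<t\le t_0$. The flow of
the equation
$$
 \dot y=-\,\pd_tG_t\cdot\overline{\nabla G_t}\big/|\nabla G_t|^2
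$$
preserves the condition $G_t(y)=1$. By Lemma~\ref{l:transversal}(1),
$|\dot y|\le\mathrm{const}\cdot|y|$. So the flow trivializes the family of
manifolds $\{G_t=1\}$ over the closed interval $[0,t_0]$. Hence $C_t\ga_t$ is
homotopic in $\{G_t=1\}$ to the image of $C_{t_0}\ga_{t_0}$ under the flow, and
this image converges as $t\to0$. Holomorphic $(n-1)$-forms on $\{G_t=1\}$ are
closed. It follows that $\int_{C_t\ga_t}y^\alpha\,\Omega$ is bounded as $t\to0$
for every monomial~$y^\alpha$.

Suppose that $\deg_w\ell=-b<0$. Let $\ell_t$ be the linear form whose
coefficients in the coordinates $K_t'\eta$ are those of $\ell$ in the
coordinates~$K_0'\eta$. Then $\ell_t\to\ell$ and
$\ell_t\circ C_t^{-1}=O(t^b)$. Consequently
$$
 \det C_t\cdot\int_{\ga_t}\ell_t^{\,k}\,\Omega
 =\int_{C_t\ga_t}(\ell_t\circ C_t^{-1})^k\,\Omega=O(t^{bk}).
$$
For infinitely many $k$ the left-hand side has exact order $t^{w_1+\dots+w_n}$.
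This is impossible for large~$k$, so $\deg_w\ell\ge0$.

\smallskip
\textit{Step 3: a point of high multiplicity.}
By \eqref{e:weights}, $(d-2)\deg_w\ell+\deg_wQ\le0$, and so $\deg_wQ\le0$. The
form $Q$ is non-degenerate and therefore involves every variable. Hence
\begin{equation}\label{e:minmax}
 w_{\min}+w_{\max}\le\deg_wQ\le0 .
\end{equation}
If all weights vanish then $G_0$ is equivalent to $\ell^{\,d-2}Q$. It has
multiplicity $d-1>d/2$ at a common zero of $\ell$ and $Q$, and such a zero
exists because $n\ge3$.

Otherwise $w_{\min}<0$. Let $w_1=w_{\min}$, and suppose that a monomial of $G_0$
has degree at least $d/2$ in the first variable. By \eqref{e:weights} and
\eqref{e:minmax} its weight is $0$, we have $w_{\max}=-w_{\min}$, and all its
variables have weights~$\pm w_{\min}$. Then $\deg_wQ=\deg_w\ell=0$. So the part
of weight $0$ of $F_0$ is divisible by the part of weight $0$ of~$\ell$, and
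each of its monomials contains a variable of weight~$0$. This contradicts
\eqref{e:weights}.

Thus $G_0$ has degree less than $d/2$ in the first variable. In other words, its
multiplicity at the first coordinate point exceeds~$d/2$.
\qed

\subsection{Proof of Proposition \ref{p:rational}}
Suppose that $g'-g$ has a pole of order $l\ge1$ along an irreducible
hypersurface~$Z$. By symmetry we may assume that $g$ has a pole of order $m\ge1$
along~$Z$. By Lemma~\ref{l:dual}, $Z^*$ is a hypersurface. Let $H_0\in Z^*$ be
generic and let it touch $Z$ at~$p$. Let $H_t$ be a generic pencil of
hyperplanes through~$H_0$.

We compare the critical values of $g$ and $g'$ on $\PP(H_t)$, away from the
poles. For generic $H$, the critical values of $g|_H$ are finitely many branches
$h(H)$ of algebraic functions. If $x$ is a critical point with value $h(H)$,
then in the chart $H_\la$
\begin{equation}\label{e:envelope}
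 dh(\la)=\pd_\nu g(x)\,\la(x).
\end{equation}
Indeed, for generic $H$ a dense set of critical points lie on local holomorphic
families of critical points, and we differentiate $g$ along such a family. If
$h(H_t)$ is unbounded as $t\to0$, then $h$ has a pole along~$Z^*$. Its Puiseux
expansion shows that the direction of $dh$ tends to the conormal of $Z^*$
at~$H_0$, which is~$p$. By \eqref{e:envelope}, the critical point tends to~$p$.

Near $p$ we have $g=s^{-m}$, where $s$ is a local coordinate vanishing on~$Z$.
The function $s|_{H_t}$ has a unique critical point $x_t$ near~$p$. This point
is non-degenerate, and $s(x_t)$ has exact order~$t$. We conclude that exactly
one critical point of $g|_{H_t}$, namely $x_t$, has an unbounded value. The same
argument shows that $g'|_{H_t}$ has one such point $x_t'$ if $g'$ has a pole
along~$Z$, and none otherwise.

Choose $A_t$ and $c_t$ with $g'\circ A_t=g+c_t$ on~$H_t$. Then $A_t$ matches the
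critical points of the two functions. Suppose that $c_t\to\infty$ along a
sequence. Then every critical point of $g|_{H_t}$ other than $x_t$ is sent
to~$x_t'$, so there are at most two critical points. On the other hand, for real
$H$ the function $g$ has at least $n\ge3$ critical points on $\R\PP^{n-1}$, by
the Lusternik--Schnirelmann theorem. Real hyperplanes are Zariski dense, so
there are at least three critical points for generic~$H$. Hence $c_t$ is
bounded. It follows that $g'$ has a pole along $Z$ and that
\begin{equation}\label{e:bounded}
 g'(x_t')-g(x_t)=c_t=O(1).
\end{equation}

The leading terms in \eqref{e:bounded} show that the pole of $g'$ has order $m$
and that $g'/g=1$ at~$p$. As $p$ is a generic point of $Z$, this gives $l<m$.
Thus $g'=(s')^{-m}$, where $s'=s+\beta s^k$, $\beta$ is holomorphic and
$k=m-l+1\ge2$. The gradient of $s'|_{H_t}$ at $x_t$ is $O(t^k)$, so
$s'(x_t')=s'(x_t)+O(t^{2k})$. Therefore
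$$
 g'(x_t')-g(x_t)=(g'-g)(x_t)+O(t^{2k-m-1}).
$$
The first term on the right has exact order $t^{-l}$, and $2k-m-1>-l$. This
contradicts~\eqref{e:bounded}. So $g'-g$ has no poles and is constant.
\qed

\end{document}
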